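\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Sdet}{\operatorname{Sdet}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Finite-rank complex deformations of random band matrices:\\ a short proof of the sigma-model asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hermitian block band matrices with $n$ blocks of size $W$ and an anti-Hermitian deformation of finite rank. M.~Shcherbina and T.~Shcherbina showed that the generating function of the complex eigenvalues converges, as $W\to\infty$, to a supersymmetric sigma-model, and that for a coupling $\beta>n\log^3n$ this model has the asymptotics of the Gaussian Unitary Ensemble. We give short proofs of both results. The spectral analysis of the transfer operator is replaced by one norm estimate, which gives an error $O(n/\beta)$ and so removes the logarithm.
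\end{abstract}

\section{Introduction}\label{s:1}

Resonances of an open chaotic system are commonly modelled by the eigenvalues of $H+i\Gamma$, where $H$ is a random Hermitian $N\times N$ matrix and $\Gamma\ge0$ has a fixed rank (see the review \cite{FS:03}). Their imaginary parts, the resonance widths, are of order $1/N$. For $H$ from the Gaussian Unitary Ensemble (GUE) the limiting density of the widths was found by Fyodorov and Sommers \cite{FS:96}. The same density is expected whenever the eigenvectors of $H$ are delocalized.

For one-dimensional band matrices of width $W$, the delocalized regime is $W\gg\sqrt N$, as predicted in \cite{FM:91} on the basis of Efetov's sigma-model \cite{Ef}. The GUE behaviour of the Hermitian two-point function was proved by supersymmetric transfer operators in \cite{SS:sigma} for the sigma-model and in \cite{SS:Un} for block band matrices, in both cases with a logarithmic margin. Other methods now give bulk universality for $W\ge N^{1/2+\varepsilon}$ \cite{YY,ER} and, for a Gaussian model on a ring, a description of the critical window \cite{GR}. These papers do not treat the deformed matrix. For it, the sigma-model was derived and analysed by M.~Shcherbina and T.~Shcherbina \cite{SS:def}, whose argument relies on the spectral estimates of \cite{SS:sigma}; see also the physical paper \cite{FST}. Our purpose is to prove the two theorems of \cite{SS:def} more simply, without using any lemma of \cite{SS:def} or \cite{SS:sigma}.

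Let $N=nW$ and let $H$ be the centred Gaussian Hermitian matrix with
\begin{equation}\label{H}
\mathbb E\{H_{jk,\alpha\gamma}H_{j'k',\alpha'\gamma'}\}=\delta_{jk'}\delta_{kj'}\delta_{\alpha\gamma'}\delta_{\gamma\alpha'}J_{jk},
\qquad J=\frac1W+\frac{\beta\Delta}{W^2}.
\end{equation}
Here $j,k\le n$ label the blocks, $\alpha,\gamma\le W$ label the orbitals, $\beta>0$, and $\Delta$ is the Neumann Laplacian on $\{1,\dots,n\}$. For $n=1$ this is the GUE. Fix $M$ and $\gamma_1,\dots,\gamma_M>0$, and put
\[
\mathcal H=H+i\Gamma,\qquad \Gamma=\diag\{\gamma_1,\dots,\gamma_M,0,\dots,0\}.
\]
For $\kappa>0$ and $z_l=E+(x_l+iy_l)/N$, the generating function is
\begin{equation}\label{Z}
Z_{\beta nW}=\mathbb E\,\frac{\det\{(\mathcal H-z_1)(\mathcal H-z_1)^*+\kappa^2/N^2\}}{\det\{(\mathcal H-z_2)(\mathcal H-z_2)^*+\kappa^2/N^2\}} .
\end{equation}
The mean density of the rescaled eigenvalues at $x+iy$ is the limit, as $\kappa\to0$, of
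\begin{equation}\label{dens}
\frac1{4\pi}\Big(\partial_x\big(\partial_{x_1}Z_{\beta nW}\big|_{z_1=z_2}\big)+\partial_y\big(\partial_{y_1}Z_{\beta nW}\big|_{z_1=z_2}\big)\Big),
\qquad z_1=z_2=E+\frac{x+iy}N.
\end{equation}
As in \cite{FS:96,SS:def}, the limiting density is defined by passing to the limit in the generating function first and letting $\kappa\to0$ last.

To describe the sigma-model, set $c_0=\sqrt{4-E^2}$, $\tb=c_0^2\beta$, and
\[
L=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Sigma=\diag\{\sigma,\sigma\},\quad \Lambda=\diag\{\Lambda_1,\Lambda_2\},\quad \Lambda_l=\kappa L-iy_l\sigma+ix_l .
\]
A spin is the supermatrix
\begin{equation}\label{Q}
Q=Q(g,\theta)=g^{-1}\begin{pmatrix}(1+2\hat\rho\hat\tau)L&2\hat\tau\\2\hat\rho&-(1-2\hat\rho\hat\tau)L\end{pmatrix}g,
\qquad dQ=(1-2n_1n_2)\,d\theta\,dg .
\end{equation}
Here $g=\diag\{U,S\}\in\G=SU(2)\times SU(1,1)$, the variables $\theta=(\rho_1,\tau_1,\rho_2,\tau_2)$ are Grassmann, $\hat\rho=\diag\{\rho_1,\rho_2\}$, $\hat\tau=\diag\{\tau_1,\tau_2\}$, and $n_l=\rho_l\tau_l$. One has $Q^2=1$ and $\Str Q=0$. The measures are normalized in Section \ref{s:not}. Finally, put
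\begin{equation}\label{D}
D(Q)=\prod_{a=1}^M\Sdet^{-1}\Big(Q-\frac{iE}{c_0}-\frac{2i\gamma_a}{c_0}\Sigma\Big).
\end{equation}

\begin{theorem}\label{t:1}
Fix $n$, $\beta$, $\kappa>0$ and $|E|\le\sqrt2$. As $W\to\infty$, the function $Z_{\beta nW}$ converges to
\begin{equation}\label{sig}
Z_{\beta n}=e^{E(x_1-x_2)}\int D(Q_1)\exp\Big\{-\frac{\tb}4\sum_{j=2}^n\Str Q_jQ_{j-1}+\frac{c_0}{2n}\sum_{j=1}^n\Str Q_j\Lambda\Big\}\prod_{j=1}^n dQ_j .
\end{equation}
In particular ($n=1$), the generating function of the deformed GUE converges to
\[
Z_0=e^{E(x_1-x_2)}\int D(Q)\,e^{\frac{c_0}2\Str Q\Lambda}\,dQ .
\]
\end{theorem}

\begin{theorem}\label{t:2}
Fix $\kappa>0$ and $|E|<2$. There is a constant $C$ such that
\begin{equation}\label{main}
|Z_{\beta n}-Z_0|\le Cn/\beta\qquad\text{for all }1\le n\le\beta .
\end{equation}
In particular, $Z_{\beta n}\to Z_0$ as $n,\beta\to\infty$ with $\beta>n\log^3n$, and more generally whenever $n/\beta\to0$.
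\end{theorem}

We prove both theorems locally uniformly for complex $x_l,y_l$ with $|\Im x_2|+|\Im y_2|<\kappa$, where $Z_{\beta nW}$ is continued analytically by (\ref{ratio}) below. By Cauchy's formula the derivatives in (\ref{dens}) converge as well. Hence, for $|E|\le\sqrt2$ and $n/\beta\to0$, the limiting density of the resonance widths in the sigma-model approximation is that of the GUE.

Two details of (\ref{sig}) differ from the formula printed in \cite{SS:def}. There $\Lambda$ has no terms $ix_l$, and $\sigma$ enters the upper left block in (\ref{D}) with the opposite sign. These appear to be misprints: the terms $ix_l$ add $ic_0(x_2-x_1)(n_1-n_2)/n$ to the exponent at each site, and the other sign amounts to replacing $y_1$ by $-y_1$ (conjugate by $\diag\{iL,I\}\in\G$). Thus the printed integrals are special cases of ours, and Theorem \ref{t:2} covers them too.

The main new step is Lemma \ref{l:stab}. If the Grassmann variables are given a small norm, the transfer operator has norm at most $1+C/\beta$ in weighted $L^2$ spaces. Theorem \ref{t:2} then follows by telescoping. We need no resolvent, no harmonic analysis and no explicit expansion of $D$, and all ranks $M$ are treated at once. For Theorem \ref{t:1} we use coordinates in which the large part of the action depends on the massive variables only, so that the leading term of the Laplace method suffices.

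Several ingredients are borrowed. The coordinates (\ref{Q}) and the use of a transfer operator come from \cite{SS:sigma,SS:def}. We quote the superbosonization formula \cite{LSZ} and Berezin's change of variables \cite{Ber}. The separation of massive variables goes back to \cite{SW,Ef}, and it was combined with superbosonization, at a physical level of rigour, in \cite{BEKYZ}. The telescoping is the stability and consistency argument of \cite{LR}, conjugation by a weight is the device of \cite{CT}, and weighted norms on Grassmann algebras are standard in fermionic field theory.

Section \ref{s:2} contains the integral representation and one computation with two spins. Theorem \ref{t:1} is proved in Section \ref{s:3}. Theorem \ref{t:2} is proved in Section \ref{s:4}, which does not depend on Section \ref{s:3}. The two quoted results are stated in the Appendix.

\subsection{Notation}\label{s:not}
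Positive constants $C,c$ may change from line to line. They may depend on $n,\beta$ in Section \ref{s:3}, but not in Section \ref{s:4}.
\begin{itemize}
\item The \emph{coefficients} of an element of a Grassmann algebra are those of its expansion in monomials, and its \emph{body} is the constant term. We normalize $d\theta$ by $\int n_1n_2\,d\theta=1$ and write $\nu=n_1+n_2$.
\item For a supermatrix with diagonal blocks $A$ (upper left) and $B$,
\begin{equation}\label{sdet}
\Str\begin{pmatrix}A&\eta\\\eta'&B\end{pmatrix}=\Tr B-\Tr A,\qquad
\Sdet\begin{pmatrix}A&\eta\\\eta'&B\end{pmatrix}=\frac{\det(B-\eta'A^{-1}\eta)}{\det A}=\frac{\det B}{\det(A-\eta B^{-1}\eta')}.
\end{equation}
\item For $(\xi,\zeta)\in\mathbb C^2$ put
\[
X=\diag\Big\{\begin{pmatrix}0&\xi\\-\bar\xi&0\end{pmatrix},\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix}\Big\},\qquad
|X|^2=|\xi|^2+|\zeta|^2,\qquad dX=\frac{d^2\xi\,d^2\zeta}{\pi^2}.
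\]
The upper right entries of the two blocks of $e^X$ are $u=\xi\sin|\xi|/|\xi|$ and $s=\zeta\sinh|\zeta|/|\zeta|$.
\item Almost every $g\in\G$ is uniquely $g_0e^X$ with $g_0\in\G$ diagonal and $|\xi|<\pi/2$. With $\int dg_0=1$, the Haar measure is
\[
dg=dg_0\,\frac{d^2u\,d^2s}{\pi^2}=\mu(X)\,dg_0\,dX,\qquad \mu(X)=\frac{\sin2|\xi|}{2|\xi|}\,\frac{\sinh2|\zeta|}{2|\zeta|}\,\mathbf 1_{|\xi|<\pi/2}.
\]
In integrals of functions of $Q$ the factor $g_0$ can be dropped: it only multiplies $\rho_l$ and $\tau_l$ by opposite phases, which preserves $n_l$ and $d\theta$.
\item $\lambda=\lambda(g)=\frac12\Tr S^*S=1+2|S_{12}|^2$. The law of $\lambda$ under $dg$ is $\frac12d\lambda$ on $[1,\infty)$.
\item $\Pi_0=\diag\{L,-L\}=Q(1,0)$ and $a_\pm=(-iE\pm c_0)/2$.
\item In the proofs, $\Lambda=\diag\{\Lambda_1,\Lambda_2\}$ is any matrix for which the Hermitian part of $L\Lambda_2$ is positive definite, and $\kappa>0$ denotes a lower bound for it. The prefactor $e^{E(x_1-x_2)}$ is then read as $e^{iE\Str\Lambda/2}$. All estimates are locally uniform in $\Lambda$. Since $S^{-1}LS=S^{-1}(S^{-1})^*L$,
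\begin{equation}\label{decay}
\Re\Tr S^{-1}LS\Lambda_2\ge2\kappa\lambda .
\end{equation}
\end{itemize}

\section{Integral representations}\label{s:2}

Put $\mathcal P_l=-i(H-E)\otimes I_2+I_N\otimes\Lambda_l/N+i\Gamma\otimes\sigma$. For real $x_l,y_l$, a cyclic permutation of the Pauli matrices shows that $L\mathcal P_l$ is unitarily equivalent to
\[
\begin{pmatrix}\kappa/N&-i(\mathcal H-z_l)\\-i(\mathcal H-z_l)^*&\kappa/N\end{pmatrix}.
\]
Therefore
\begin{equation}\label{ratio}
Z_{\beta nW}=\mathbb E\{\det\mathcal P_1/\det\mathcal P_2\},
\end{equation}
and we take this as the definition for general $\Lambda$. Let $f(z)=z^2/2+iEz-\log z$, where $e^{W\Str\log R}$ means $\Sdet^WR$. The supervectors $\Phi$ and the measure $dR$ are described in the Appendix.

\begin{proposition}\label{p:rep}
For $W>\max\{M+1,2\beta\}$,
\begin{equation}\label{rep}
Z_{\beta nW}=\int\exp\Big\{-W\sum_{j=1}^n\Str f(R_j)\Big\}\,G_W(R)\prod_{j=1}^ndR_j ,
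\end{equation}
where the diagonal blocks of $R_j$ range over $A_j\in U(2)$, $B_jL>0$, and, with $\Psi=\sum_{a\le M}\Phi_a\bar\Phi_a$,
\begin{align}
G_W&=\frac{D_W}{\Sdet^MR_1}\exp\Big\{\frac\beta2\sum_{j=2}^n\Str(R_j-R_{j-1})^2-\frac1n\sum_{j=1}^n\Str R_j\Lambda\Big\},\label{GW}\\
D_W&=\int\exp\Big\{-\sum_{a=1}^M\bar\Phi_a\Big(W\sum_kJ_{1k}R_k+iE+\frac\Lambda N+i\gamma_a\Sigma\Big)\Phi_a-\frac{J_{11}}2\Str\Psi^2\Big\}\prod_{a=1}^Md\Phi_a .\label{DW}
\end{align}
\end{proposition}

\begin{proof}
Write the ratio in (\ref{ratio}) as a Gaussian integral over supervectors $\Phi_{j\alpha}$, and put $\Phi_a=\Phi_{1a}$ and $\tilde R_j=W^{-1}\sum_\alpha\Phi_{j\alpha}\bar\Phi_{j\alpha}$. After averaging over $H$ the exponent is
\[
-\frac{W^2}2\sum_{j,k}J_{jk}\Str\tilde R_j\tilde R_k-\sum_j\Str\tilde R_j\Big(iEW+\frac\Lambda n\Big)-i\sum_a\gamma_a\bar\Phi_a\Sigma\Phi_a .
\]
Substitute $\tilde R_j=R_j+\delta_{j1}\Psi/W$. The terms containing some $\Phi_a$ form the exponent in (\ref{DW}). In the others use
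\[
W^2\sum_{j,k}J_{jk}\Str R_jR_k=W\sum_j\Str R_j^2-\beta\sum_{j\ge2}\Str(R_j-R_{j-1})^2 .
\]
Now apply Proposition \ref{p:sb} at each site, with $W-M$ orbitals at the first one and $W$ at the others. Its decay hypothesis and Fubini's theorem hold because $J_{jk}\ge0$ and, for $BL\ge0$, $B'L\ge0$, we have $\Tr BB'\ge0$ and $\Re\Tr B\Lambda_2\ge\kappa\Tr BL$.
\end{proof}

The next lemma is the only explicit Grassmann computation in the paper.

\begin{lemma}\label{l:two}
For $|\xi|<\pi/2$,
\begin{equation}\label{two}
\tfrac14\Str Q(1,\theta)Q(e^X,\theta')=-\sum_l(\rho_l-\rho'_l)(\tau_l-\tau'_l)+w(X;\theta,\theta'),
\end{equation}
where, with $\varkappa=\sqrt{(1-|u|^2)(1+|s|^2)}-1$,
\begin{align*}
w={}&|u|^2(1+\nu)(1+\nu')+|s|^2(1-\nu)(1-\nu')+\varkappa\sum_l(\rho_l\tau_l'+\rho_l'\tau_l)\\
&-u\bar s(\rho_1\tau_2'+\rho_1'\tau_2)+\bar us(\rho_2\tau_1'+\rho_2'\tau_1).
\end{align*}
Moreover, $w(X;\theta,\theta)=q_\theta(X)+O(|X|^4)$ for $|X|\le1$, where $q_\theta(X)=(\bar\xi,\bar\zeta)\,\hat q_\theta\,(\xi,\zeta)^t$ and
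\begin{equation}\label{det}
\hat q_\theta=\begin{pmatrix}1+\nu+\nu^2&2\rho_2\tau_1\\-2\rho_1\tau_2&1-\nu+\nu^2\end{pmatrix},\qquad\det\hat q_\theta=1-2n_1n_2 .
\end{equation}
Finally, $\int e^{-b\Str\Pi_0Q/4}\,dQ=1$ for every $b>0$.
\end{lemma}

\begin{proof}
Let $e^X=\diag\{U,S\}$. For diagonal $2\times2$ matrices $d,d'$,
\[
\Tr dS^{-1}d'S=\Tr dd'+|s|^2(d_1-d_2)(d_1'-d_2'),
\]
and the same holds for $U$ with $-|u|^2$ in place of $|s|^2$. So the diagonal blocks contribute $-\nu-\nu'$ and the first two terms of $w$. The off-diagonal blocks contribute $\Tr\hat\rho U^*\hat\tau'S-\Tr\hat\tau S^{-1}\hat\rho'U$, which gives the remaining terms. Next, $2\varkappa=|\zeta|^2-|\xi|^2+O(|X|^4)$ yields $q_\theta$, and
\[
\det\hat q_\theta=1+\nu^2+4\rho_2\tau_1\rho_1\tau_2=1+2n_1n_2-4n_1n_2 .
\]
For the last claim put $\theta=0$, $v=|u|^2$, $t=|s|^2$ in (\ref{two}). The integral equals
\[
\int_0^1\!\!\int_0^\infty e^{-b(v+t)}\big(b^2(1+t-v)^2-2\big)\,dt\,dv=\int_0^1e^{-bv}\big(2(1-v)+b(1-v)^2\big)\,dv=1.\qedhere
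\]
\end{proof}

\section{Derivation of the sigma-model approximation}\label{s:3}

\subsection{Choice of the contour}
Every $B$ with $BL>0$ has the form
\[
B=S^{-1}\diag\{b_1,b_2\}S,\qquad b_{1,2}=v\pm r,\quad r>0,\quad -r<v<r,
\]
and $dB=\mathrm{const}\cdot r^2\,dr\,dv\,dS$. We keep $r$ real, which preserves the decay in $S$, and replace the segment $[-r,r]$ by the broken line
\begin{equation}\label{cont}
-r\ \to\ -r-iE/2\ \to\ r-iE/2\ \to\ r .
\end{equation}
The contour $U(2)$ for $A$ is not changed. Put $\Pi_\pm=\diag\{\pm I,-L\}$ and
\[
R_\Pi=-\frac{iE}2-\frac{c_0}2\Pi,\qquad\Pi\in\{\Pi_0,\Pi_+,\Pi_-\}.
\]

\begin{lemma}\label{l:loc}
Let $|E|\le\sqrt2$ and let $W$ be large. Then (\ref{rep}) holds with the contour (\ref{cont}). Up to an error $O(e^{-cW})$, each $R_j$ can be restricted by a smooth $\G$-invariant cutoff to small fixed neighbourhoods of the conjugation orbits of the three matrices $R_\Pi$. There the coefficients of $G_W$, and their derivatives of any fixed order in the entries of $A_j,B_j$, are bounded by $C\prod_je^{-c\lambda_j}$ uniformly in $W$.
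\end{lemma}

\begin{proof}
Let $v$ lie in the closed rectangle enclosed by the two contours. The entries of $B$ are $O(1+r\lambda)$, and
\begin{gather*}
\Re\,\phi^*LB\phi\ge\frac{r-|\Re v|}{2\lambda}|\phi|^2,\qquad
\Re\Tr B\Lambda_2\ge2\kappa r\lambda-C(1+r),\\
\Re\Tr(B-B')^2\le C(1+r^2+r'^2).
\end{gather*}
These follow, respectively, from $LB=S^*\diag\{b_1,-b_2\}S$, from (\ref{decay}), and from the positivity of $\Tr(S^{-1}LS)(S'^{-1}LS')$. The body of $\Str\Psi^2$ is $\sum_{a,a'}|\phi_a^*L\phi_{a'}|^2\ge0$, and $WJ_{11}\ge1/2$. Hence the body of the exponent in (\ref{DW}) has real part at most
\begin{equation}\label{gauss}
-\Big(\frac\kappa N+\frac{r_1-|\Re v_1|}{4\lambda_1}\Big)\sum_a|\phi_a|^2 .
\end{equation}
So $D_W$ is holomorphic in each $v_j$, with coefficients bounded by $CW^C\prod_j(1+r_j\lambda_j)^C$. Near the three orbits $r_j-|\Re v_j|\ge c$, and the second term of (\ref{gauss}) makes the factor $W^C$ unnecessary. Differentiation only adds powers of $\lambda_j$ there. This gives the last claim of the lemma.

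Put $h(t)=(t^2-1)/2-\log t\ge0$. Then
\[
\Re f(z)=\tfrac12+\tfrac14E^2+h(|z|)-(\Im z+E/2)^2 .
\]
If $\alpha_1,\alpha_2$ are the eigenvalues of $A$, the body of $e^{-W\Str f(R)}$ therefore has modulus $e^{-W\Xi}$, where
\begin{equation}\label{Xi}
\Xi=h(|b_1|)+h(|b_2|)-2(\Im v+E/2)^2+\sum_l(\Im\alpha_l+E/2)^2 .
\end{equation}
Both $e^{r^2/2}$ and $|\det B|^{-1}$ are at most $Ce^{\Xi}$. Thus every coefficient of the integrand of (\ref{rep}) is bounded by
\begin{equation}\label{maj}
CW^C\prod_j\exp\{-cr_j\lambda_j-(W-C)\Xi_j\}.
\end{equation}
This is integrable, since $\int e^{-cr\lambda}dS\le C/r$. The powers of $\Sdet R_j$ in the integrand are nonnegative, hence polynomial in $B_j$. So Cauchy's theorem justifies the deformation.

On the horizontal part of (\ref{cont}) the negative term of (\ref{Xi}) is absent. Hence $\Xi\ge0$ there, with equality exactly when $b_1=a_+$, $b_2=a_-$ and $\alpha_1,\alpha_2\in\{a_+,a_-\}$. These are the three orbits. On a vertical part, one of the $|b_l|$ equals $t=|\Im v|\in(0,|E|/2]$. Since $h(t)\ge(1-t)^2$ for $t\le1$, and $|E|\le\sqrt2$,
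\[
\Xi\ge(1-t)^2-2(|E|/2-t)^2\ge(1-t)^2-(1-\sqrt2\,t)^2>0 .
\]
Also $\Xi\to\infty$ when $r\to\infty$ or $\det B\to0$. So $\Xi\ge c>0$ outside the neighbourhoods of the orbits, and (\ref{maj}) gives the error $O(e^{-cW})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

\emph{Change of variables.} Near the orbit of $R_\Pi$ put
\begin{equation}\label{PT}
R=T^{-1}PT,\qquad T=e^\Theta g .
\end{equation}
Here $P$ commutes with $\Pi$, and its body lies on the contour near $R_\Pi$. The matrix $\Theta$ has only odd entries and anticommutes with $\Pi$. The element $g\in\G$ is taken modulo the compact stabilizer of $\Pi$. That stabilizer preserves $dP\,d\Theta$, so we may integrate over all of $\G$.

The body of (\ref{PT}) is the usual block diagonalization. Its linearization in the odd variables, $(\Theta,P_{\rm odd})\mapsto[P,\Theta]+P_{\rm odd}$, is invertible because $a_+\ne a_-$. So Proposition \ref{p:ber} applies and gives
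\[
dR=\mathcal J(P,\Theta)\,dP\,d\Theta\,dg ,
\]
where $\mathcal J$ is smooth and does not depend on $g$, since $dR$ is invariant under conjugation. To have compact support, one inserts a smooth cutoff at $\lambda\approx\ell$ and lets $\ell\to\infty$; this is allowed by the decay in Lemma \ref{l:loc}.

For $\Pi=\Pi_0$ write $\Theta=\left(\begin{smallmatrix}0&L\hat\tau\\-L\hat\rho&0\end{smallmatrix}\right)$. Then
\[
T^{-1}\Pi_0T=g^{-1}\Pi_0(1+2\Theta+2\Theta^2)g=Q(g,\theta).
\]
We claim that
\begin{equation}\label{Jac}
\mathcal J(R_{\Pi_0},\Theta)=\mathrm{const}\cdot(1-2n_1n_2).
\end{equation}
At $P=R_{\Pi_0}$ we have $dR=T^{-1}(dP)T-\frac{c_0}2dQ$, where now $d$ denotes the differential. The matrix $T(dQ)T^{-1}=[\Pi_0,dT\,T^{-1}]$ anticommutes with $\Pi_0$, while $dP$ commutes with it. Hence there is no cross term in $\Str(dR)^2$. Use the local coordinate $e^Xg$ at $X=0$. Since $\Str(Q-Q')^2=-2\Str QQ'$, Lemma \ref{l:two} gives
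\[
\Str(dR)^2=\Str(dP)^2-2c_0^2\Big(q_\theta(dX)-\sum_ld\rho_l\,d\tau_l\Big).
\]
The forms $\Str(dR)^2$, $\Str(dP)^2$ and $\sum_ld\rho_l\,d\tau_l$ are nondegenerate and have constant coefficients. Taking superdeterminants of the Gram matrices, we find that $\mathcal J^2$ is a constant multiple of the determinant of $q_\theta$ as a form in four real variables, that is, of $(\det\hat q_\theta)^2$. Now (\ref{det}) proves (\ref{Jac}).

\smallskip
\emph{The limit.} In the new variables $\Str f(R)=\Str f(P)$. The matrix $R_\Pi$ is scalar on each of the two blocks of $P$, and $f'(a_\pm)=0$. Therefore
\[
\Str f(P)=\Str f(R_\Pi)+\tfrac12\Str f''(R_\Pi)(P-R_\Pi)^2+\text{terms of order at least three}.
\]
The factor $e^{-W\Str f(R_\Pi)}$ has modulus one, and equals one for $\Pi_0$.

Rescale all the coordinates of $P-R_\Pi$, even and odd, by $W^{-1/2}$. By (\ref{Xi}) and $\Re a_\pm\ne0$, the function $\Xi$ is at least $c$ times the squared distance from the body of $P$ to $R_\Pi$. The nilpotent part of $\Str f(P)$ is at least quadratic in the odd entries. So after rescaling, the coefficients of $e^{-W\Str f(P)}$ have a Gaussian bound independent of $W$. By Lemma \ref{l:loc} and Taylor's formula, the coefficients of the remaining factors are bounded by $C\prod_je^{-c\lambda_j}$. Dominated convergence therefore applies.

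For $\Pi_\pm$ the matrix $P$ has six even and four odd entries, so the rescaling produces a factor $W^{-1}$. Hence all terms in which at least one site is near $\Pi_\pm$ tend to zero. For $\Pi_0$ it has four entries of each kind, and no factor appears. In the limit, $P$ is replaced by $R_{\Pi_0}$ in $\mathcal J$ and $G_W$, and the integral over the rescaled $P$ is a Gaussian integral depending only on $E$.

It remains to evaluate $G_W$ at $R_j=-iE/2-c_0Q_j/2$. Here $\Sdet R_1=1$. Since $WJ_{1k}\to\delta_{1k}$ and $J_{11}\to0$, the bound (\ref{gauss}) gives
\[
D_W\to\prod_a\Sdet^{-1}(R_1+iE+i\gamma_a\Sigma)=D(Q_1).
\]
The exponential in (\ref{GW}) becomes the exponential in (\ref{sig}) multiplied by $e^{iE\Str\Lambda/2}$. With (\ref{Jac}) we obtain $Z_{\beta nW}\to c_*^nZ_{\beta n}$, where $c_*$ depends only on $E$.

To find $c_*$, take $n=1$, $M=0$ and $\Lambda=-\Pi_0$. Then the ratio in (\ref{ratio}) is identically one, and $Z_{\beta1}=1$ by the last claim of Lemma \ref{l:two}. Hence $c_*=1$. \qed

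\section{Proof of Theorem \ref{t:2}}\label{s:4}

Put $V=\frac{c_0}2\Str Q\Lambda$ and $F=e^{V/n}$, and define the transfer operator by
\[
(K\varphi)(Q)=\int e^{-\tb\Str QQ'/4}\varphi(Q')\,dQ' .
\]
Then
\begin{equation}\label{Y}
Z_{\beta n}-Z_0=e^{iE\Str\Lambda/2}\int D\cdot(Y_n-F^n)\,dQ,\qquad Y_1=F,\quad Y_{k+1}=FKY_k .
\end{equation}

We view functions of $Q$ as functions on $\G$ with values in the Grassmann algebra generated by $\theta$. Make this algebra a Hilbert space by declaring the monomials orthogonal and giving a monomial of degree $k$ the length $\delta^k$. The number $\delta\le1$ will be fixed below. Multiplication by an element with zero body then has norm at most $15\delta$ times its largest coefficient. Set
\[
\|\varphi\|_p^2=\int_\G|\varphi(g)|^2\lambda^{2p}\,dg,\qquad|p|\le p_0,
\]
where $p_0$ will also be fixed below. We use $\|\cdot\|_p$ for the operator norm too. The letter $C_0$ denotes absolute constants, while $C$ may depend on $\delta$ and $p_0$. Throughout, $\tb\ge c_0^2$.

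Let $(\pi_X\varphi)(g)=\varphi(e^Xg)$. This operator is unitary for $p=0$. Since $\lambda=\frac12\Tr S^*S$, the first two derivatives of $t\mapsto\log\lambda(e^{tX}g)$ are $O(|X|)$ and $O(|X|^2)$. Therefore $m_X(g)=(\lambda(g)/\lambda(e^Xg))^p$ satisfies
\begin{equation}\label{m}
|m_X-1|\le C|X|e^{C|X|},\qquad|m_X+m_{-X}-2|\le C|X|^2e^{C|X|},
\end{equation}
and $\|\pi_X\|_p\le e^{C|X|}$.

Substituting $g'=g_0e^Xg$ in the definition of $K$ and using (\ref{two}), we get $K=\int k(X)\pi_X\,dX$, where $k(X)$ acts on the Grassmann algebra by
\[
k(X)\varphi=\mu(X)\int\exp\Big\{\tb\sum_l(\rho_l-\rho'_l)(\tau_l-\tau'_l)-\tb w(X;\theta,\theta')\Big\}(1-2n_1'n_2')\varphi(\theta')\,d\theta' .
\]
This formula extends $K$ to all functions on $\G$ with values in the algebra.

Let $\Av$ be the average over $X$ with respect to the probability measure $\tb^2e^{-\tb|X|^2}dX$, and put
\[
\omega(X)=(1-2n_1n_2)\,e^{-\tb(q_\theta(X)-|X|^2)} .
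\]
By (\ref{det}), and because $(q_\theta(X)-|X|^2)^3=0$, the operator of multiplication by $\omega$ satisfies
\begin{equation}\label{om}
\omega(-X)=\omega(X),\qquad\Av\,\omega=1,\qquad\|\omega(X)-1\|\le C_0\delta(1+\tb|X|^2)^2 .
\end{equation}

\begin{lemma}\label{l:gauss}
We have $\|K-\Av\{\omega(X)\pi_X\}\|_p\le C/\tb$. Consequently, with $\partial_X=\frac d{dt}\pi_{tX}\big|_{t=0}$,
\begin{equation}\label{cons}
\|(K-1)\varphi\|_p\le\frac C{\tb}\Big(\|\varphi\|_p+\sup_{|X|=1}\|\partial_X^2\varphi\|_p\Big).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the exponential,
\[
\exp\Big\{\tb\sum_l(\rho_l-\rho'_l)(\tau_l-\tau'_l)\Big\}=\tb^2\prod_l(\rho_l-\rho'_l)(\tau_l-\tau'_l)+O(\tb),
\]
and integration against the product sets $\theta'=\theta$. The body of $w$ is $|u|^2+|s|^2$, which is at least $c|X|^2$ on the support of $\mu$. All the other coefficients of $w$ are at most $C$ times the body. So the coefficients of $e^{-\tb w}$ are $O(e^{-c\tb|X|^2})$. For $|X|\le1$ we have $\mu=1+O(|X|^2)$ and $w(X;\theta,\theta)=q_\theta(X)+O(|X|^4)$, and $\mu\le e^{2|X|}$ always. Hence, for all $X$,
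\[
\|k(X)-\tb^2e^{-\tb|X|^2}\omega(X)\|\le C\tb^2\big(\tb^{-1}+|X|^2+\tb|X|^4\big)e^{2|X|-c\tb|X|^2}.
\]
Multiplying by $\|\pi_X\|_p$ and integrating gives the first claim.

By (\ref{om}), $\Av\{\omega\pi_X\}-1=\frac12\Av\{\omega(\pi_X+\pi_{-X}-2)\}$. By Taylor's formula,
\[
\|(\pi_X+\pi_{-X}-2)\varphi\|_p\le e^{C|X|}\|\partial_X^2\varphi\|_p .
\]
Since $\partial_X^2$ is quadratic in $X$, averaging gives (\ref{cons}).
\end{proof}

The operator $\Av\{\omega\pi_X\}$ differs from the random walk operator $\Av\,\pi_X$ by a term of order $\delta$, not $1/\tb$. The next lemma shows that this term is absorbed by the Dirichlet form of the walk.

\begin{lemma}\label{l:stab}
If $\delta$ is smaller than an absolute constant, then $\|K\|_p\le1+C/\tb$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:gauss} it suffices to bound $\lambda^p\Av\{\omega\pi_X\}\lambda^{-p}=\Av\{\omega m_X\pi_X\}$ in the norm $\|\cdot\|=\|\cdot\|_0$. Put
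\[
K_0=\Av\,\pi_X,\qquad\nabla_X=\pi_X-1,\qquad\En(\varphi)=\Av\{(1+\tb|X|^2)^2\|\nabla_X\varphi\|^2\}.
\]
The operator $K_0$ is a self-adjoint contraction.

The density of $X$ multiplied by $(1+\tb|X|^2)^2$ is at most $C_0$ times the density of $2X$. Also $\nabla_{2X}=(\pi_X+1)(\pi_X-1)$. So, for either sign,
\[
2((1-K_0)\varphi,\varphi)\le\En(\varphi)\le C_0\Av\|\nabla_{2X}\varphi\|^2\le4C_0\Av\|(\pi_X\pm1)\varphi\|^2=8C_0((1\pm K_0)\varphi,\varphi).
\]
The plus sign gives $1-K_0\le4C_0(1+K_0)$. By the spectral theorem, $1-K_0$ is then at most an absolute multiple of $1-|K_0|$. The minus sign now gives $2\varepsilon_0\En(\varphi)\le((1-|K_0|)\varphi,\varphi)$ with an absolute $\varepsilon_0>0$. Thus, for unit vectors $\varphi,\chi$,
\begin{equation}\label{K0}
|(K_0\varphi,\chi)|\le\tfrac12(|K_0|\varphi,\varphi)+\tfrac12(|K_0|\chi,\chi)\le1-\varepsilon_0\big(\En(\varphi)+\En(\chi)\big).
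\end{equation}

Now $\omega$ commutes with $\pi_X$, and $\nabla_X^*\nabla_X=2-\pi_X-\pi_{-X}$. The first two properties in (\ref{om}) therefore give
\[
\Av\{\omega m_X\pi_X\}=K_0-\tfrac12\Av\{\nabla_X^*(\omega-1)\nabla_X\}+\Av\{\omega(m_X-1)\nabla_X\}+\tfrac12\Av\{\omega(m_X+m_{-X}-2)\}.
\]
By (\ref{m}), (\ref{om}) and the Cauchy--Schwarz inequality, the matrix elements of the last three terms between $\varphi$ and $\chi$ are bounded, respectively, by
\[
C_0\delta\big(\En(\varphi)+\En(\chi)\big),\qquad C\tb^{-1/2}\En(\varphi)^{1/2},\qquad C/\tb .
\]
If $C_0\delta\le\varepsilon_0/2$, adding these to (\ref{K0}) gives at most
\[
1-\tfrac12\varepsilon_0\En(\varphi)+C\tb^{-1/2}\En(\varphi)^{1/2}+C/\tb\le1+C'/\tb .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{t:2}. We first choose $p_0$ and $\delta$.

The body of the lower right block in the $a$-th factor of (\ref{D}) has determinant
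\[
-\frac{4(1+\gamma_a^2)}{c_0^2}-\frac{2i\gamma_a}{c_0}\Tr S^{-1}LS\sigma .
\]
The trace equals $\Tr S^{-1}(S^{-1})^*L\sigma$ and is real, so this determinant has modulus at least one. By the last formula in (\ref{sdet}), the coefficients of $D$ are $O(\lambda^C)$. Fix $p_0\ge1$ such that $\|D\|_{1-p_0}<\infty$, and put $p(t)=p_0t-1$ for $0\le t\le1$.

By (\ref{decay}), the body of $V$ has real part at most $C-c_0\kappa\lambda$. The coefficients of $V$, $\partial_XV$ and $\partial_X^2V$ are $O(\lambda)$ for $|X|=1$. Fix $\delta$ so small that Lemma \ref{l:stab} holds and that multiplication by the nilpotent part of $V$ has norm at most $c_0\kappa\lambda/2$. Then, at each point $g$, multiplication by $e^{tV}$ has norm at most $e^{t(C-c\lambda)}$. Since $\lambda^{p_0}e^{-c\lambda/2}$ is bounded, we obtain
\begin{equation}\label{F}
\|F\varphi\|_{p(t+1/n)}\le e^{C/n}\|\varphi\|_{p(t)},\qquad 0\le t\le1-1/n,
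\end{equation}
and, for $|X|=1$ and $0\le t\le1$,
\[
\lambda^{p(t)}\big(|e^{tV}|+|\partial_X^2e^{tV}|\big)\le C\lambda^{-1}(1+t\lambda)^2e^{-ct\lambda/2}\le C\lambda^{-1}.
\]
As $\lambda^{-1}\in L^2(\G)$, the bound (\ref{cons}) gives
\begin{equation}\label{KF}
\|(K-1)F^k\|_{p(k/n)}\le C/\tb,\qquad1\le k\le n .
\end{equation}

Let $\epsilon_k=\|Y_k-F^k\|_{p(k/n)}$, so that $\epsilon_1=0$. We have
\[
Y_{k+1}-F^{k+1}=F\big(K(Y_k-F^k)+(K-1)F^k\big).
\]
By Lemma \ref{l:stab}, (\ref{F}) and (\ref{KF}),
\[
\epsilon_{k+1}\le e^{C/n}\big((1+C/\tb)\epsilon_k+C/\tb\big).
\]
For $n\le\beta$ this yields $\epsilon_n\le Cn/\beta$. Finally, (\ref{Y}) and the Cauchy--Schwarz inequality give
\[
|Z_{\beta n}-Z_0|\le C\|D\|_{1-p_0}\,\epsilon_n\le Cn/\beta .
\]
This proves (\ref{main}). \qed

\section{Appendix}

\subsection{Grassmann integration}
A supervector is a column $\Phi=(\psi_1,\psi_2,\phi_1,\phi_2)^t$, with $\psi_l$ Grassmann and $\phi_l$ complex, and $\bar\Phi=(\bar\psi_1,-\bar\psi_2,\bar\phi_1,-\bar\phi_2)$. Thus $\bar\Phi\mathcal M\Phi=\Str\mathcal M\Phi\bar\Phi$. The flat measure $d\Phi$ is normalized so that
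\[
\int e^{-\bar\Phi\mathcal M\Phi}\,d\Phi=\Sdet^{-1}\mathcal M
\]
whenever $L$ times the body of the lower right block of $\mathcal M$ has positive definite Hermitian part. The same formula holds for several supervectors.

We use the superbosonization formula for two bosonic and two fermionic components. It is proved in \cite{LSZ}; the form with a flat measure is given in \cite[(6) and (8)]{BEKYZ}.

\begin{proposition}\label{p:sb}
Let $\mathcal F$ be an entire function of a supermatrix $R$ with diagonal $2\times2$ blocks $A,B$. Suppose that, for $A$ in bounded sets, its coefficients and all their derivatives decrease faster than any power of $B$ in the cone $BL\ge0$. Then for $m\ge2$ and $W>0$,
\[
\int\mathcal F\Big(\frac1W\sum_{\alpha=1}^m\Phi_\alpha\bar\Phi_\alpha\Big)\prod_{\alpha=1}^md\Phi_\alpha=\int_{A\in U(2),\ BL>0}\mathcal F(R)\,\Sdet^mR\ dR .
\]
Here $dR$ is the product of the differentials of the sixteen entries of $R$, multiplied by a constant that does not depend on $m$ or $W$.
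\end{proposition}

Our version is obtained from the cited one by the substitutions $\Phi\to W^{-1/2}\Phi$ and $R\to R\,\diag\{L,L\}$. Both have Berezinian one, and the second preserves $\Sdet R$.

\begin{proposition}[\cite{Ber}]\label{p:ber}
Consider a smooth change of even and odd variables whose body is an orientation preserving diffeomorphism, and whose linearization in the odd variables is invertible. The integral of a smooth compactly supported function is unchanged by this substitution if the integrand is multiplied by the Berezinian, that is, the superdeterminant of the Jacobi matrix. The nilpotent parts of the substitution may have complex coefficients, and smooth functions are evaluated on them by Taylor's formula.
\end{proposition}

\end{document}
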